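\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{Dfn}{Definition}
\newtheorem*{Main}{Theorem}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\s}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{$3$-dimensional Bol loops from involutions\\ of non-solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification, up to isotopism and up to
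isomorphism, of the connected differentiable Bol loops of dimension $3$ whose
left translations generate a non-solvable group. The classification is due to
Figula, but her statement has to be corrected: it omits a simple loop found by
G.~P.~Nagy, as well as several classes of non-simple loops. We prove the
corrected statement under the original hypotheses, using an invariant Levi
decomposition and point reflections in hyperbolic space.
\end{abstract}

\section{Introduction}

The left translations of a differentiable Bol loop $L$ form a symmetric space,
and so these loops can be studied by Lie theory (cf.\ \cite{MS}, \cite{NS}).
A local Bol loop need not extend to a global one. Hence a list of tangent
algebras, such as the recent list of simple $3$-dimensional Bol algebras in
\cite{FFKMN}, does not settle the global problem.

In dimension $3$ the global problem was treated by Figula, in \cite{Fsolv}
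when the group $G(L)$ generated by the left translations is solvable and in
\cite{F} when it is not. The proof in \cite{F} tabulates Lie triple systems
and subalgebras, calls on results about compact and $2$-dimensional loops,
integrates the exponential map of $PSL_2(\R)\ltimes\R^3$, and solves
polynomial systems to find the isomorphisms. The purpose of this note is to
give a proof which needs none of these steps.

The main theorem of \cite{F} is false as printed, so it cannot be proved word
for word. We prove the following corrected form, which has the same hypotheses
and contains all its valid assertions. Let $S_n$ be the $n$-fold covering
group of $PSL_2(\R)$, let $S=S_\infty$ be the universal one, and let
$B\subset S_n$ be the connected subgroup belonging to the upper triangular
matrices. A loop is \emph{proper} if it is not a group.

\begin{Main}
The $3$-dimensional connected differentiable proper Bol loops $L$ with
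non-solvable $G(L)$ form exactly the following pairwise distinct isotopism
classes.
\begin{center}\small\upshape
\begin{tabular}{lll}
class & $G(L)$ & stabilizer of the identity\\ \hline
$\mathcal C_1$ & $PSL_2(\CC)$ & $SO_3(\R)$\\
$\mathcal C_2$ & $PSL_2(\R)\ltimes\R^3$ & $SO_2(\R)\ltimes\R^2$\\
$\mathcal C_3$ & $S\ltimes\R^3$ & $(\text{screw motions})\ltimes\R^2$\\
$\mathcal N_n$ $(n=1,2,\dots,\infty)$ & $PSL_2(\R)\times S_n$ &
 $SO_2(\R)\times B$\\
$\mathcal R_0$, $\mathcal R_1$, $\mathcal S_\kappa$ $(\kappa\in[0,\infty))$ &
 locally $PSL_2(\R)\times\R$ & $1$-dimensional
\end{tabular}
\end{center}
Here $\R^3$ is the adjoint module. Moreover:
\begin{enumerate}
\item[(i)] The simple loops are those in $\mathcal C_1$ and $\mathcal N_1$.
\item[(ii)] Up to isomorphism $\mathcal C_1$ consists of the loops $L_a$,
$-1<a<1$, with the tangent spaces $\m_a$ given in \eqref{ma}. Its only Bruck
loop is the hyperbolic space loop $L_0$, in which $x\cdot y$ is the image of
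$y$ under the hyperbolic translation from the identity to $x$. One has
$L_a\cong L_b$ if and only if $\m_a$ and $\m_b$ make the same angles with
$\m_0$ for the Cartan--Killing form, that is, $b=\pm a$.
\item[(iii)] Up to isomorphism $\mathcal C_2$ consists of the loops
$L_{a,b,c}$, $a^2+b^2<1$, with the tangent spaces $\m_{a,b,c}$ given in
\eqref{mabc}. They are realized on the set of euclidean planes of the
pseudo-euclidean space, and $G(L)$ is its connected motion group. Two of them
are isomorphic if and only if their tangent spaces make the same angles with
$\m_{0,0,0}$, that is, $a^2+b^2=a'^2+b'^2$. The Bruck loops are the
$L_{0,0,c}$.
\item[(iv)] The loops in $\mathcal R_0$ and $\mathcal S_0$ are the direct
products of $\R$, respectively $SO_2(\R)$, with the isotopes of the hyperbolic
plane loop. The class $\mathcal S_1$ contains the Scheerer extension of
$SO_2(\R)$ by the hyperbolic plane loop considered in \cite{F}.
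\item[(v)] Each $\mathcal N_n$ is a single isomorphism class. In each other
class the isomorphism classes correspond bijectively to the numbers $r\ge0$.
Up to isomorphism there is one Bruck loop in each of $\mathcal C_1$,
$\mathcal C_2$, $\mathcal R_0$, $\mathcal S_0$, and none elsewhere.
\end{enumerate}
\end{Main}

This differs from the statement in \cite{F} in four points.
\begin{enumerate}
\item The classes $\mathcal N_n$ are missing there. The loop in $\mathcal N_1$
is due to G.~P.~Nagy \cite[Example III]{N}. He proved that it is simple and
isomorphic to all its isotopes, and noted its absence from the related list in
\cite{Fss}.
\item The loops in $\mathcal C_2$ are called simple there, but they have
$2$-dimensional homomorphic images.
\item The list of non-simple loops there omits $\mathcal C_3$, $\mathcal R_1$,
the $\mathcal S_\kappa$ with $\kappa\ne0,1$, and all but one loop of
$\mathcal S_1$. Scheerer extensions with integral $\kappa$ and their coverings
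occur in \cite{FA}. We know no earlier source for $\mathcal C_3$.
\item The criterion in (iii) is printed as $a=\pm a'$. The computation in
\cite[Section 7]{F} agrees with ours.
\end{enumerate}

In Section 2 we describe a Bol loop by an involution of a Lie group and obtain
two restrictions on the stabilizer. Section 3 shows that there are three types
of involutions. In Sections 4 and 5 we apply the two restrictions, and every
stabilizer which survives them gives a loop. The isotopes of a loop arise by
moving its identity, and the invariant $r$ in (v) is a hyperbolic distance.
Section 6 identifies the class $\mathcal C_2$ and completes the proof.

\section{Bol loops and their involutions}

A loop with left translations $\lambda_x:y\mapsto x\cdot y$ is a
\emph{Bol loop} if every $\lambda_x\lambda_y\lambda_x$ is a left translation.
It is \emph{differentiable} if its multiplication and both divisions are
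smooth. Isomorphisms and isotopisms are understood to consist of
diffeomorphisms.

Apart from textbook Lie theory and hyperbolic geometry we use the following
general results.
\begin{itemize}
\item The left translations of a connected differentiable Bol loop
topologically generate a Lie transformation group of the loop, in which they
form the image of a differentiable section
(\cite[pp.~32--33]{NS}, \cite[pp.~414--416]{MS}).
\item An arcwise connected subgroup of a Lie group is a connected Lie subgroup
\cite{Y}.
\item A finite group of automorphisms of a finite-dimensional real Lie algebra
preserves some Levi subalgebra \cite{T}. Any two Levi subalgebras are
conjugate (Levi--Malcev).
\end{itemize}
Since a group is solvable exactly when its closure is, it does not matter for
the hypothesis of the Theorem whether $G(L)$ is generated algebraically or
topologically.

Let $\Lambda$ be a sharply transitive set of permutations of a set $M$ with
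$1\in\Lambda$. Every $p\in M$ is the identity of a loop $L(p)$ on $M$, defined
by $\lambda(p)\cdot y=\lambda(y)$ for $\lambda\in\Lambda$. An isomorphism
$L(p)\to L'(p')$ is a bijection $f$ with $f(p)=p'$ and
$f\Lambda f^{-1}=\Lambda'$.

\begin{Dfn}
A \emph{model} $(G,\theta,M)$ consists of a connected Lie group $G$, an
involutory automorphism $\theta$ and a homogeneous space $M$ of $G$, such that
\[ \Lambda=\{g\,\theta(g)^{-1}\mid g\in G\} \]
generates $G$ and acts sharply transitively on $M$.
\end{Dfn}

The action need not be faithful, and $G(L(p))$ is the group induced by $G$ on
$M$. We write $\g$ for the Lie algebra of $G$, $\m$ for the $(-1)$-eigenspace
of $\theta$, and $\h_p$ for the Lie algebra of the stabilizer $H_p$.

The next three lemmas are known in substance, and we include their proofs. The
passage to pairs $(\lambda,\lambda^{-1})$ comes from the theory of twisted
subgroups (cf.\ \cite{A}, \cite{FKP}). Condition \eqref{tr} corresponds to
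\cite[Lemma 3]{F}, and Lemma~\ref{iso} to \cite[Theorem 1.11]{NS}.

\begin{Lemma}\label{model}
The connected differentiable Bol loops are precisely the loops $L(p)$ of
models. In every model $\g=\m\oplus[\m,\m]$, and
\begin{equation}\label{tr}
\g=\m\oplus\Ad_g\h_p\qquad\text{for all }g\in G,\ p\in M.
\end{equation}
\end{Lemma}

\begin{proof}
In a model, $\Lambda$ is the orbit of $1$ under the action
$g*x=gx\theta(g)^{-1}$. Hence it is a manifold with $T_1\Lambda=\m$. It
contains $\exp X=\exp(X/2)*1$ for $X\in\m$, and
$\lambda\mu\lambda=\lambda*\mu$ for $\lambda,\mu\in\Lambda$. No element $\ne1$
of $\Lambda$ fixes a point, so $\m\cap\h_p=0$ for all $p$. Thus every map
$\lambda\mapsto\lambda p$ is an immersion at $1$, and hence everywhere,
because $(g*\lambda)p=g\lambda(\theta(g)^{-1}p)$. Being bijective, it is a
diffeomorphism. This gives \eqref{tr}. It also shows that
$(\lambda,p)\mapsto(\lambda p,p)$ is a diffeomorphism, so that $L(p)$ is a
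differentiable Bol loop. The connected subgroup $N$ belonging to the ideal
$\m\oplus[\m,\m]$ satisfies $G=NG^\theta$. Therefore it contains $\Lambda$,
and $N=G$.

Conversely, let $L$ be a connected differentiable Bol loop with identity $e$.
If $y\cdot x=e$, then the left translations $\lambda_x\lambda_y\lambda_x$ and
$\lambda_x$ agree at $e$, whence $\lambda_x^{-1}=\lambda_y$. The connected
manifold $\Lambda=\{(\lambda_x,\lambda_x^{-1})\mid x\in L\}$ generates an
arcwise connected subgroup $G$ of a Lie group. So $G$ is a connected Lie
group, acting on $L$ through the first component. Let $\theta$ interchange the
components. For $\nu,\mu\in\Lambda$ we have $\nu*\mu=\nu\mu\nu\in\Lambda$,
hence $G$ acts on $\Lambda$ by $*$. The orbit of $\mu$ contains
$\mu^{-1}*\mu=\mu^{-1}$, and therefore all $\nu\mu^{-1}\nu$. The map
$\nu\mapsto\nu\mu^{-1}\nu$ fixes $\mu$ and has differential
$2\cdot\mathrm{id}$ there. So all orbits are open, and $\Lambda=G*1$.
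\end{proof}

\begin{Lemma}\label{iso}
Up to isomorphism, the loops isotopic to the loop $L(p)$ of a model are the
loops $L(q)$, $q\in M$.
\end{Lemma}

\begin{proof}
A loop with set of left translations $\Lambda'$ is isotopic to $L(p)$ exactly
when $\Lambda'=\gamma\Lambda\beta^{-1}$ for diffeomorphisms $\beta,\gamma$.
This holds for every $L(q)$. Conversely, $1\in\Lambda'$ gives
$\beta=\gamma\lambda$ for some $\lambda=g\theta(g)^{-1}$. From
$\Lambda=g\Lambda\theta(g)^{-1}$ we get $\Lambda\lambda^{-1}=g\Lambda g^{-1}$.
Thus $\Lambda'=(\gamma g)\Lambda(\gamma g)^{-1}$.
\end{proof}

Suppose that the models in question act with discrete kernel, so that $\g$ is
the Lie algebra of $G(L)$. Then an isomorphism $L(p)\to L'(p')$ induces an
isomorphism of triples $(\g,\m,\h_p)\to(\g',\m',\h'_{p'})$. As in \cite{F},
$L(p)$ is a \emph{Bruck loop} if $\h_p$ and $\m$ are the $(+1)$- and
$(-1)$-eigenspaces of an involutory automorphism. By Lemma~\ref{model} this
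means $\h_p=[\m,\m]$. Finally, $g\in G$ maps $L(g^{-1}p)$ isomorphically onto
the loop with identity $p$ and left translations $g\Lambda g^{-1}$. We call
the latter the loop with \emph{tangent space} $\Ad_g\m$.

\begin{Lemma}\label{cover}
a) If $M$ is simply connected, then $(\g,\m,\h_p)$ determines $L(p)$.

b) Every connected differentiable Bol loop is a quotient $\tilde L/D$ of a
simply connected one, where $D$ is a discrete central subgroup of
$G(\tilde L)$ consisting of left translations.
\end{Lemma}

\begin{proof}
a) The subspace $\m$ determines $\theta$. The space $M$ is the quotient of the
universal covering group of $G$ by the connected subgroup belonging to $\h_p$,
and the left translations are induced by the elements $g\theta(g)^{-1}$.

b) Lift the three loop operations to the universal covering $\tilde L$. The
loop axioms and the Bol identity persist, by uniqueness of lifts. The left
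translations by the points over $e$ cover the identity map, so they form the
deck group $D$. Every $\lambda_x$ covers a diffeomorphism and hence normalizes
$D$. As $x$ ranges over a connected space, $\lambda_x$ centralizes $D$.
\end{proof}

If $L$ is proper and $G(L)$ is non-solvable, the same holds for $\tilde L$.
We may therefore treat simply connected models first.

Let $I$ be the connected isometry group of the hyperbolic space $\HH^d$,
$d\ge2$, and let $\sigma_w$ be the reflection in the point $w$. Fix a point
$o$, and let $\theta_0$ be the Cartan involution $g\mapsto\sigma_og\sigma_o$.
The elements $g\theta_0(g)^{-1}=\sigma_{go}\sigma_o$ are the translations
along the lines through $o$. Part a) of the next lemma is classical. Part b)
is a geometric form of the limit argument in \cite[Section 5]{F}.

\begin{Lemma}\label{hyp}
a) $(I,\theta_0,\HH^d)$ is a model.

b) Let $(G,\theta,M)$ be a model with $M$ simply connected, and let $G\to I$
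be an epimorphism carrying $\theta$ to $\theta_0$. Then the image of $\h_p$ is
not contained in the stabilizer algebra of a point $\xi$ at infinity.
\end{Lemma}

\begin{proof}
a) The translations generate $I$. One has $\sigma_w\sigma_ox=y$ exactly when
$w$ is the midpoint of $\sigma_ox$ and $y$.

b) Otherwise the connected group $H_p$ fixes $\xi$. Since $G=\Lambda H_p$ is
transitive on the sphere at infinity, $\sigma_w\sigma_o\xi=\sigma_o\xi$ for
some $w$. But $\sigma_w$ fixes no point at infinity.
\end{proof}

For $d=2$ and $d=3$ the loops $L(o)$ in a) are the \emph{hyperbolic plane
loop} and the \emph{hyperbolic space loop}.

\section{The three types of Lie triple systems}

As in \cite{F} we use the basis
\[ \cH=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\cT=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\cU=\begin{pmatrix}0&1\\-1&0\end{pmatrix} \]
of $sl_2(\R)$, with $[\cH,\cT]=2\cU$, $[\cH,\cU]=2\cT$, $[\cU,\cT]=2\cH$. On
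$sl_2(\R)$ and $sl_2(\CC)$ the normalized Cartan--Killing form is
$k(X,Y)=\frac12\operatorname{Re}\operatorname{tr}XY$. Put $\cE=\cT+\cU$ and
$\bb=\langle\cH,\cE\rangle$. The lines of $sl_2(\R)$ form three conjugacy
classes, according as $k$ is positive, zero or negative on them. A non-zero
solvable subalgebra of $sl_2(\R)$ is conjugate to $\R\cU$ or to a subalgebra
of $\bb$. The non-zero proper subalgebras of $so_3(\R)$ are lines, and they
are all conjugate.

We need only the following coarse form of the known classification of the Lie
triple systems $\m$ (cf.\ \cite{L}, \cite[Section 3]{F}).

\begin{Prop}\label{types}
For a model with $\dim M=3$ and $G$ non-solvable, the pair $(\g,\m)$ has one
of the following forms, where $\s$ is $so_3(\R)$ or $sl_2(\R)$.
\begin{enumerate}
\item[A.] $\g=sl_2(\CC)$, and $\m=i\,su_2$ or $\m=i\,sl_2(\R)$.
\item[B.] $\g=\s\oplus\s$ and $\m=\{(X,-X)\mid X\in\s\}$.
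\item[C.] $\g=\s\ltimes V$ and $\m=\p\oplus\R z$. Here $V$ is an abelian ideal
and an irreducible $\s$-module of dimension at most $3$, $\p$ is a
non-degenerate plane in $\s$, and $0\ne z\in V$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $V$ be the radical and $\mathbf l\ne0$ a $\theta$-invariant Levi
subalgebra. With $\p=\m\cap\mathbf l$ we have $\m=\p\oplus(\m\cap V)$ and
$\mathbf l=\p\oplus[\p,\p]$. So $\dim\p\ge2$.

If $\dim\p=3$, then $\g=\mathbf l$ is semisimple with $4\le\dim\g\le6$. Hence
it is $sl_2(\CC)$ or the sum of two $3$-dimensional simple ideals. In the
first case $\theta$ is antilinear, because $\dim\m$ is odd. So $i\m$ is a real
form and we have type A. In the second case, if $\theta$ preserved both
ideals, each would be generated by its intersection with $\m$, forcing
$\dim\m\ge4$. So $\theta$ interchanges them and we have type B.

If $\dim\p=2$, then $\s=\mathbf l$ is $3$-dimensional, and $\p$ is
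non-degenerate as an eigenspace of an involutory isometry. Write
$\m\cap V=\R z$. Then $V=\R z+[\p,z]$, so $\dim V\le3$ and $z$ generates the
module $V$. Now $V$ is the direct sum of the $\theta$-invariant submodules
$\{v\mid[\s,v]=0\}$ and $[\s,V]$. The eigenline $\R z$ lies in one of them,
which is then all of $V$. Thus either $V=\R z$, or $V$ has no $1$-dimensional
summand. In both cases $V$ is irreducible, and its proper submodule $[V,V]$ is
zero.
\end{proof}

\section{Bol loops belonging to semisimple Lie groups}

Let $\h$ be the stabilizer algebra of a proper simply connected loop of type A
or B. It has dimension $3$, so it is simple or solvable. By Lemma~\ref{iso} we
may replace it by a conjugate. We say that two subspaces \emph{meet} if their
intersection is non-zero. By \eqref{tr}, no conjugate of $\h$ meets $\m$.

\medskip\noindent
{\bf Type A.} If $\h$ is simple, its ideal $\h\cap i\h$ has even dimension and
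so vanishes. Then $\h$ is a real form, and we may take $\h=su_2$ or
$\h=sl_2(\R)$. If $\h$ is solvable, by Lie's theorem we may take it inside the
$4$-dimensional algebra $\bb+i\bb$.

The space $\m=i\,sl_2(\R)$ is impossible in all three cases. Indeed, it
contains $i\cH\in su_2$, the conjugate $i\cU$ of $\cH\in sl_2(\R)$, and the
plane $i\bb$, which meets every hyperplane of $\bb+i\bb$. Hence $\m=i\,su_2$
and $\theta$ is a Cartan involution. Now $\cH\in\m$ excludes $sl_2(\R)$, and
Lemma~\ref{hyp}\,b) excludes the solvable case. We are left with $\h=su_2$,
that is, with the model $(PSL_2(\CC),\theta_0,\HH^3)$. Its loops form the
class $\mathcal C_1$. As $PSL_2(\CC)$ has trivial centre, Lemma~\ref{cover}
yields no further loops.

The rotations about $o$ normalize $\Lambda$. So every $L(p)$ is isomorphic to
$L(g_t^{-1}o)$, where $g_t=\exp(t\cH/2)$ and $t$ is either of the numbers
$\pm\operatorname{dist}(o,p)$. The tangent space $\Ad_{g_t}\m$ has the
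orthonormal basis
\[ \cosh t\;\cT+\sinh t\;\cU,\qquad \cosh t\;i\cU+\sinh t\;i\cT,\qquad \cH. \]
With $a=\tanh t$ it is therefore
\begin{equation}\label{ma}
\m_a=\langle\cT+a\,\cU,\ i\cU+a\,i\cT,\ \cH\rangle .
\end{equation}
Call the corresponding loop $L_a$. The orthogonal projection of $\m_a$ onto
$\m_0=\h^\perp$ has singular values $\cosh t$, $\cosh t$, $1$. In other words,
the hyperbolic angles between these spaces are $|t|$, $|t|$, $0$. An
isomorphism $L_a\to L_b$ preserves $k$ and $\h$, and hence these angles. Thus
$r=|t|$ is a complete invariant, and $L_a\cong L_b$ if and only if $b=\pm a$.
The Bruck condition $\h_p=su_2$ holds only for $p=o$.

\medskip\noindent
{\bf Type B.} Suppose that $\h$ is simple. It is not a summand of $\g$, since
otherwise $H_p$ would be normal and $L$ a group. So $\h$ is the graph of an
automorphism $\varphi$ of $\s$. Choose $X\ne0$ in $\s$, with $k(X,X)>0$ if
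$\s=sl_2(\R)$. Then $\varphi X$ and $-X$ are conjugate, because they lie on
the same sphere or one-sheeted hyperboloid. So $(X,\varphi X)\in\h$ is
conjugate to $(X,-X)\in\m$, a contradiction.

Hence $\h$ is solvable. One of its two projections has dimension $2$, so
$\s=sl_2(\R)$. If both projections are conjugate into $\bb$, we may take
$\h\subset\bb\oplus\bb$. Then the hyperplane $\h$ meets the plane
$\m\cap(\bb\oplus\bb)$. So, after a conjugation and possibly an application of
$\theta$, we have
\[ \h=\R\cU\oplus\bb. \]

This case occurs, by Nagy's construction \cite{N}. Let $G=S_n\times S_n$ act
on $M_n=\HH^2\times S_n/B$, and let $\theta$ interchange the factors of $G$,
so that $\Lambda=\{(s,s^{-1})\}$. By the Iwasawa decomposition the diagonal
subgroup is simply transitive on $M_n$. Since
\[ (s,s^{-1})(x,\xi)=(y,\eta)\iff(s,s)(x,\eta)=(y,\xi), \]
the set $\Lambda$ is sharply transitive, and we have a model. Its loops form
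the class $\mathcal N_n$. They are all isomorphic, because the diagonal
normalizes $\Lambda$. None is a Bruck loop, because $[\m,\m]$ is not solvable.
The group $G(L)=PSL_2(\R)\times S_n$ has a cyclic centre of order $n$. So the
classes $\mathcal N_n$ are distinct, and by Lemma~\ref{cover} they account for
all quotients of the simply connected model $M_\infty$.

\medskip\noindent
{\bf Simplicity.} An epimorphism $L\to L'$ with $x\ne e$ in its kernel induces
an epimorphism $G(L)\to G(L')$ with $\lambda_x$ in its kernel. In
$\mathcal C_1$ and $\mathcal N_1$ the normal closure of $\lambda_x$ is $G(L)$,
since $PSL_2(\CC)$ and $PSL_2(\R)$ are simple groups and both components of
$(s,s^{-1})$ are non-trivial. Hence these loops are simple. For $n>1$ the
covering $M_n\to M_1$ is a non-injective epimorphism of loops. We have proved:

\begin{Theo}\label{ss}
The proper loops of types A and B form the distinct classes $\mathcal C_1$ and
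$\mathcal N_n$, $1\le n\le\infty$. Assertions (i), (ii) and (v) hold for them.
\end{Theo}

\section{Bol loops belonging to Lie groups with a non-trivial radical}

Let $\h$ be the stabilizer algebra of a simply connected model of type C, and
let $\bar\h$ be its image in $\s=\g/V$. Then $\dim\h=\dim V$. The intersection
$\h\cap V$ is invariant under $\bar\h$ and does not contain $z$.

\medskip\noindent
{\bf The stabilizer.} If $\bar\h=\s$, then $\h$ contains a Levi subalgebra of
$\g$. This is conjugate to $\s$, which meets $\m$, contrary to \eqref{tr}.

Suppose that $\dim\bar\h=2$. Then $\s=sl_2(\R)$, and we may take $\bar\h=\bb$.
By Lemma~\ref{hyp}\,b) the plane $\p$ is indefinite, so it contains a
conjugate of the line $\R\cE$. A lowest weight vector generates $V$ under
$\cE$. Hence the proper $\bb$-submodule $\h\cap V$ lies in the sum $[\cE,V]$
of the other weight spaces. Choose $\cH+v$ and $\cE+w$ in $\h$, with
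$v,w\in V$. Then
\[ [\cH+v,\cE+w]-2(\cE+w)=[\cH,w]-2w-[\cE,v] \]
lies in $\h\cap V\subset[\cE,V]$. On $V/[\cE,V]$ the element $\cH$ acts by the
lowest weight, which is not $2$. Therefore $w=[\cE,u]$ for some $u\in V$, and
$\Ad_{\exp u}(\cE+w)=\cE$. This again contradicts \eqref{tr}.

So $\dim\bar\h\le1$. By \eqref{tr}, $\bar\h$ is a line with no conjugate in
$\p$. A plane in $so_3(\R)$ or an indefinite plane in $sl_2(\R)$ contains a
conjugate of every line. Hence we may take $\s=sl_2(\R)$ and
$\p=\langle\cH,\cT\rangle$, and then $\bar\h=\R\cU$ by Lemma~\ref{hyp}\,b).

The line $\R z=\m\cap V$ is invariant under $\cU\in[\m,\m]$, and so is the
hyperplane $\h\cap V$ of $V$. The $2$-dimensional irreducible module has no
$\cU$-invariant line. So $V$ is the trivial module $\R$ or the adjoint module.
In each of these the only invariant line is the kernel of $\cU$, and the only
invariant hyperplane is $V_0=[\cU,V]$. Consequently $\m$ is determined, and
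\begin{equation}\label{hk}
\h=\h^\kappa=\R(\cU+\kappa z)\oplus V_0\qquad\text{for some }\kappa\in\R .
\end{equation}

\medskip\noindent
{\bf Existence.} We show that every $\h^\kappa$ occurs. Let $G=S\ltimes V$,
$K=\exp\R\cU\cong\R$ and $P=\exp\p$. Let $\theta$ be the involution with
$(-1)$-eigenspace $\m$ and $(+1)$-eigenspace $[\m,\m]=\h^0$. From $G=PVK$ we
get
\[ \Lambda=\{s\exp(tz)\,s\mid s\in P,\ t\in\R\}. \]
The simply connected group $KV$ has derived algebra $V_0$. So it has a
homomorphism onto $\R$ whose kernel $H^\kappa$ is connected with Lie algebra
$\h^\kappa$. Put $M=G/H^\kappa$, and denote the projection $M\to G/KV=\HH^2$
by $p\mapsto\bar p$.

The fibres of this projection are the orbits of $V$. The stabilizers in $V$
are the conjugates of $V_0$. They are all complementary to $\R z$: this is
clear for trivial $V$, and in the adjoint module $k$ is positive definite on
$V_0$ and negative on $z$. Hence $\exp\R z$ is simply transitive on every
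fibre.

Now consider the equation $s\exp(tz)\,s\,p=q$. Its projection
$s^2\bar p=\bar q$ has exactly one solution $s\in P$, by Lemma~\ref{hyp}\,a).
The points $sp$ and $s^{-1}q$ then lie in one fibre, so there is exactly one
$t$. Thus $(G,\theta,M)$ is a model.

As $\h^\kappa$ contains no non-zero ideal of $\g$, the kernel of the action is
discrete and hence central. In particular $\dim G(L)>3$, so the loops are
proper. For the adjoint module the centre of $G$ is $Z(S)\subset K$. So
$G(L)=PSL_2(\R)\ltimes V$ if $\kappa=0$, and $G(L)=S\ltimes V$ otherwise.

\medskip\noindent
{\bf Isotopism classes.} Multiplication of $V$ by a non-zero scalar is an
automorphism of $\g$ which preserves $\m$. It reduces $\kappa$ to $0$ or $1$.
These two values give different classes, since $\h^\kappa$ meets a Levi
subalgebra only for $\kappa=0$. Indeed, the element over $\cU$ in the Levi
subalgebra $\Ad_{\exp v}\s$ is $\cU+[v,\cU]\in\cU+V_0$. For $\kappa=0,1$ we
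obtain the classes $\mathcal R_0,\mathcal R_1$ if $V$ is trivial, and
$\mathcal C_2,\mathcal C_3$ if $V$ is the adjoint module.

Next we find the quotients allowed by Lemma~\ref{cover}. If $s\exp(tz)s$ is
central in $G(L)$, its action on $\HH^2$ shows that $s=1$, and then $tz$ is
fixed by $S$. So $D\ne1$ occurs only for trivial $V$, and after rescaling $z$
we have $D=\exp(\pi\mathbb Zz)$. Now only the sign of $z$ is free, and we use
it to make $\kappa\ge0$. Since $D$ is central and $D\Lambda=\Lambda$, the
triple $(G/D,\theta,M/D)$ is a model. Its loops form the class
$\mathcal S_\kappa$.

Here $\kappa$ is an isotopism invariant. For $\pm z$ are the central elements
of $\g$ whose flow on $M/D$ has least period $\pi$, and every stabilizer
algebra is spanned by an element $X+\kappa z$ with $X\in[\g,\g]$ and
$k(X,X)=-1$.

For trivial $V$ and $\kappa=0$ the model is the product of the hyperbolic
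plane model with $\R$ or $\R/\pi\mathbb Z$. By Lemma~\ref{iso} its loops are
the direct products named in (iv). For $\mathcal S_1$ the generator
$\exp\pi\cU$ of $Z(S)$ acts trivially. So $G(L)=PSL_2(\R)\times SO_2(\R)$,
with stabilizer $\{(x,x)\mid x\in SO_2(\R)\}$ and left translations
$P\times SO_2(\R)$. This is the Scheerer extension of \cite[Section 5]{F}.

\medskip\noindent
{\bf Isomorphism classes.} In all these models put
$r(p)=\operatorname{dist}(o,\bar p)$. The maps
$gH^\kappa\mapsto g\exp(tz)H^\kappa$ commute with $G$ and are transitive on
each fibre. The group $K$ normalizes $\Lambda$ and is transitive on each
circle about $o$. Hence $r(p)=r(q)$ implies $L(p)\cong L(q)$.

For the converse, view $\HH^2$ as the set of negative lines in $\g/V$, with
the hyperbolic angle as distance. Then $o$ is the line orthogonal to the image
of $\m$, and $\bar p$ is the image of $\h_p$. So $r(p)$ is determined by the
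triple $(\g,\m,\h_p)$.

The Bruck condition $\h_p=\h^0$ holds exactly when $\kappa=0$ and $r(p)=0$.
Finally, $p\mapsto\bar p$ maps each of our loops homomorphically onto an
isotope of the hyperbolic plane loop, so none of them is simple. This gives:

\begin{Theo}\label{rad}
The loops of type C form the distinct classes $\mathcal C_2$, $\mathcal C_3$,
$\mathcal R_0$, $\mathcal R_1$ and $\mathcal S_\kappa$, $\kappa\ge0$. They are
proper and not simple, and assertions (iv) and (v) hold for them.
\end{Theo}

\section{The class $\mathcal C_2$ in the pseudo-euclidean space}

Write the adjoint module as $V=\eps\,sl_2(\R)$ with $\eps^2=0$, so that
$\R z=\R\eps\cU$ and $V_0=\eps\p$. With the form $k$ it is the
pseudo-euclidean space, and $PSL_2(\R)\ltimes V$ is its connected motion
group. This group is transitive on the \emph{euclidean planes}, that is, on
the affine planes on which the metric is positive definite. The stabilizer of
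$V_0$ consists of the pairs formed by a rotation matrix and a symmetric matrix
of trace zero. It is the image of $H^0$, so $M$ is the manifold of euclidean
planes.

We compute the tangent spaces $\Ad_g\m$ for $g=\exp(\eps v)s$ with $s\in S$.
The line $\Ad_s\R\cU$ is an arbitrary negative line. It is spanned by
$W=\cU+a\cH+b\cT$ with $\delta=1-a^2-b^2>0$, and
\[ \Ad_s\m=W^\perp\oplus\R\eps W,\qquad
W^\perp=\langle\cH+a\,\cU,\ \cT+b\,\cU\rangle . \]
The element $\exp(\eps v)$ fixes $\eps W$ and maps $X\in W^\perp$ to
$X+\eps[v,X]$. Since $[W^\perp,W^\perp]=\R W$, only the component $\tau W$ of
$v$ along $W$ matters. We have
\[ [W,\cH+a\,\cU]=-2\delta\,\cT-2bW,\qquad
[W,\cT+b\,\cU]=2\delta\,\cH+2aW. \]
Hence, with $c=-2\delta\tau$, the conjugates of $\m$ are exactly the spaces
\begin{equation}\label{mabc}
\m_{a,b,c}=\langle\eps(\cU+a\cH+b\cT),\ \cH+a\,\cU+c\,\eps\cT,\
\cT+b\,\cU-c\,\eps\cH\rangle
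\end{equation}
with $a^2+b^2<1$ and $c\in\R$. These are the spaces of \cite[Section 7]{F}.
Call the corresponding loops $L_{a,b,c}$.

The invariant $r$ of $L_{a,b,c}$ is the angle between $\R W$ and $\R\cU$, so
$\tanh r=\sqrt{a^2+b^2}$. The Cartan--Killing form of $\g$ has kernel $V$ and
induces a multiple of $k$ on $\g/V$. Therefore the angles between $\m_{a,b,c}$
and $\m_{0,0,0}$ are those between the planes $W^\perp$ and $\cU^\perp$,
namely $r$ and $0$. By Section 5, $r$ is a complete invariant, and it vanishes
exactly for the Bruck loops. This proves (iii). Together with
Proposition~\ref{types} and Theorems \ref{ss} and \ref{rad}, it completes the
proof of the Theorem.

\medskip\noindent
{\em Remark.} In $\mathcal C_1$ and $\mathcal C_2$ the group $G(L)$ is closed,
so it is also the topologically generated group, as stated in \cite{F}. This
is clear for the connected isometry group of $\HH^3$. In $\mathcal C_2$, write
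a euclidean plane as $\{x\mid k(x,Y)=t\}$ with $Y$ in the unit hyperboloid
$\HH^2$. The motion $x\mapsto Ax+v$ sends $(Y,t)$ to $(AY,\,t+k(v,AY))$. If a
sequence of motions converges on $M$, then the first component shows that the
$A$ converge, and the second that the $v$ converge.

\end{document}
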